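\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Pros}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\centerline{\Large\bf Critical mass and generic loss of regularity for the}
\smallskip
\centerline{\Large\bf porous medium equation with horizontal dissipation}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}~~We consider the unforced two-dimensional incompressible porous medium equation with fractional horizontal dissipation $\mu\Lambda_{x_1}^{2\alpha}$, for periodic densities that are odd in the vertical variable. We show that it has a critical mass, given by a variational formula, which is finite exactly when $\alpha<\frac12$. For every smaller mass there is an open set of global, uniformly smooth solutions. For every larger mass a generic smooth solution either blows up in finite time or becomes unbounded in $C^\sigma$ for all $\sigma>1-\alpha$. Thus regularity is lost in the whole supercritical range. For a general dissipation symbol $m$, the critical mass is finite if and only if $\int_1^\infty m(r)r^{-2}\,dr<\infty$. The surface quasi-geostrophic equation has no such critical mass.

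\vskip .1in
{\bf AMS Subject Classification:}\quad 35B40; 35B44; 35B65; 35Q35; 76S05.

\section{Introduction}

We study the incompressible porous medium (IPM) equation with anisotropic fractional dissipation,
\begin{equation}\label{IPM}
\left\{\aligned
&\partial_t\theta+(u\cdot\nabla)\theta+\mu\Lambda_{x_1}^{2\alpha}\theta+\nu\Lambda_{x_2}^{2\beta}\theta=0,\qquad x\in\T^2,\ t>0,\\
&u=-\nabla p-\theta e_2,\qquad \nabla\cdot u=0,\\
&\theta(x,0)=\theta_0(x).
\endaligned\right.
\end{equation}
Here $\T=\mathbb R/2\pi\mathbb Z$, the operator $\Lambda_{x_i}$ has symbol $|k_i|$, and $\mu>0$, $\nu\geq0$, $\alpha,\beta\in(0,1]$. The scalar $\theta$ is the density of a fluid that moves through a porous medium under gravity. If Darcy's law is replaced by $u=\nabla^\perp(-\Delta)^{-1/2}\theta$, where $\nabla^\perp=(-\partial_2,\partial_1)$, one obtains the surface quasi-geostrophic (SQG) equation. In both models $u$ is obtained from $\theta$ by an operator of order zero, and the critical power of the dissipation is $\frac12$.

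With the isotropic dissipation $(-\Delta)^\alpha$, both equations are globally regular for $\alpha\geq\frac12$; see \cite{CV,KNV,CCGO}. For $\alpha<\frac12$, solutions of the SQG equation still become regular after a finite time \cite{Sil,Dab}. The SQG equation with horizontal Laplacian dissipation was studied by Wu, Xu and Ye \cite{WXY}. Ye \cite{Ye1,Ye2} then proved global regularity on $\mathbb R^2$, for both models and by one argument, when $\mu,\nu>0$, $\alpha,\beta\in(0,1)$ and
\begin{equation}\label{Yerange}
\beta>\frac1{2\alpha+1}\quad\text{if }\alpha\leq\frac12,\qquad\qquad \beta>\frac{1-\alpha}{2\alpha}\quad\text{if }\alpha>\frac12 .
\end{equation}
For stability with dissipation in one direction, see Paicu and Zhu \cite{PZ}.

In the opposite direction, much is now known about the inviscid IPM equation. Kiselev and Yao \cite{KY} found smooth data whose Sobolev norms are unbounded, provided the solution is global. Finite-time blow-up was obtained with a force in \cite{CMZ,ABC}, and without a force by Zheng \cite{Zheng} and Dai \cite{Dai}. The stability of stratified states is studied, for instance, in \cite{Elg,BMN}. The growth in \cite{KY} comes from constraints imposed by pure transport, which diffusion removes. The unforced blow-up starts from small high-frequency layers in the data, which diffusion damps.

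This paper asks the question complementary to \eqref{Yerange}: how much dissipation is needed to keep the solutions of \eqref{IPM} regular? We treat purely horizontal dissipation, $\nu=0$, and show that the behavior changes exactly at $\alpha=\frac12$. We know of no earlier work that gives loss of regularity for the unforced equation in the whole range $\alpha<\frac12$.

Let $X^s$ be the space of real functions in $H^s(\T^2)$ that are odd in $x_2$, with $H^\infty=C^\infty$. For $s>2$ and $\theta_0\in X^s$ there is a unique maximal solution $\theta\in C([0,T^*);X^s)$; see Appendix \ref{appA}. It describes a flow in the channel $\T\times(0,\pi)$ with impermeable walls on which the density vanishes. When $\nu=0$, the \emph{mass}
$$\mathcal M(\theta)=\frac1{2\pi}\int_0^\pi\!\!\int_\T\theta\,dx_1dx_2$$
is conserved. We write $X^s_M=\{f\in X^s:\mathcal M(f)=M\}$. Our main result is the following.

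\begin{thm}\label{Th1}
Let $\mu>0$, $\nu=0$ and $\alpha\in(0,1]$. There is $M_*=M_*(\alpha,\mu)\in(0,\infty]$, with
$$\frac{\mu}{4(1-2\alpha)}\leq M_*\leq\frac{C_0\,\mu}{1-2\alpha}\quad\text{if }\alpha<\frac12,\qquad\quad M_*=\infty\quad\text{if }\alpha\geq\frac12,$$
where $C_0$ is an absolute constant, such that the following holds.
\begin{itemize}
\item[(i)] If $|M|<M_*$ and $2<s<\infty$, there is a nonempty open set of data in $X^s_M$ whose solutions are global and satisfy $\sup_{t\geq0}\|\theta(t)\|_{H^s}<\infty$.
\item[(ii)] If $|M|>M_*$ and $2<s\leq\infty$, there is a dense $G_\delta$ set of data in $X^s_M$ for which either $T^*<\infty$, or
$$\limsup_{t\to\infty}\|\theta(t)\|_{C^\sigma}=\infty\qquad\text{for every }\sigma\in(1-\alpha,1).$$
In both cases $\sup_{0\leq t<T^*}\|\nabla\theta(t)\|_{L^\infty}=\infty$.
\end{itemize}
\end{thm}

\begin{rem}
Apart from the symmetry, part (ii) assumes nothing about the shape of the data. Exceptional data must be allowed, since every function of $x_2$ alone is a steady state. The theorem also shows that eventual regularity, in the sense of uniform smoothness for large times, fails for every $\alpha<\frac12$.
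\end{rem}

\begin{rem}
We do not decide which alternative in (ii) occurs. In particular, Theorem \ref{Th1} does not establish finite-time blow-up. Nor does it reach the H\"older exponents between $1-\alpha$ and the scaling-critical value $1-2\alpha$.
\end{rem}

As a consequence, for $\alpha<\frac12$ no global bound for \eqref{IPM} is uniform in time and in the vertical diffusivity, even for a fixed smooth datum.

\begin{cor}\label{Cor}
Let $\theta_0$ be as in Theorem \ref{Th1}(ii), let $\beta\in(0,1]$, and let $\theta^\nu$ be the solution of \eqref{IPM} with $\nu>0$, with lifespan $T^*_\nu$. Then
$$\lim_{\nu\to0}\ \sup_{0\leq t<T^*_\nu}\|\nabla\theta^\nu(t)\|_{L^\infty}=\infty .$$
\end{cor}

The proof of (ii) has three ingredients. First, a solution that stays bounded in $C^\sigma$ converges to a stratified state $\Theta(x_2)$ of the same mass. Second, a linearly stable state can hold only a limited mass. Since $\Theta$ vanishes on the walls, a large mass forces heavy fluid to lie above light fluid. A layer of thickness $h$, across which the density increases by $A$, overturns at the rate $A/h$ and is damped at the rate $\mu h^{-2\alpha}$. Stability therefore requires $A\lesssim\mu h^{1-2\alpha}$, and these increments are summable over dyadic $h$ exactly when $\alpha<\frac12$. Third, generic solutions do not converge to unstable states.

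The third step meets two difficulties. The possible limits form an infinite-dimensional family of merely H\"older continuous states, and the dissipation gives no smoothing in $x_2$. We handle this in $\dot H^{-1}$, where the linearization at a stratified state is self-adjoint and all error terms are controlled by a H\"older norm. Also, the unstable direction must be reached from the initial time, although the equation is irreversible. For this we solve the linearized equation backward in a class of analytic functions.

The second ingredient is in the spirit of Howard's marginal stability heuristic for convection \cite{How}. Combining an unstable direction with backward solvability is classical for parabolic equations \cite{Hen}. Baire category arguments for norm growth appear in \cite{Hani,DE,AS}.

The argument does not need a power law. Let $\cL$ be the Fourier multiplier with symbol $m(|k_1|)$, where $m(0)=0$ and, on $[1,\infty)$,
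\begin{equation}\label{mass}
m\text{ is nondecreasing},\qquad \frac{m(r)}{r^2}\text{ is nonincreasing},\qquad m(r)\geq\mu r^{2\alpha}
\end{equation}
for some $\mu>0$ and $\alpha\in(0,1]$. Consider
\begin{equation}\label{gIPM}
\partial_t\theta+(u\cdot\nabla)\theta+\cL\theta=0,\qquad u=-\nabla p-\theta e_2,\qquad\nabla\cdot u=0.
\end{equation}
A \emph{profile} is a real, odd, $2\pi$-periodic function of $x_2$. We call a smooth profile $\Theta$ \emph{stable} if
\begin{equation}\label{stable}
k^2\int_0^\pi\Theta'\psi^2\,dx_2\leq m(k)\int_0^\pi\big(\psi'^2+k^2\psi^2\big)\,dx_2
\end{equation}
for all integers $k\geq1$ and all $\psi\in H^1_0(0,\pi)$. We define
\begin{equation}\label{Mstar}
M_*=\sup\Big\{\int_0^\pi\Theta\,dx_2:\ \Theta\text{ is a smooth stable profile}\Big\},\qquad I_m=\int_1^\infty\frac{m(r)}{r^2}\,dr .
\end{equation}

\begin{thm}\label{Th2}
Assume \eqref{mass}. Then $\frac14I_m\leq M_*\leq C_0I_m$, and statements (i) and (ii) of Theorem \ref{Th1} hold for \eqref{gIPM}.
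\end{thm}

Theorem \ref{Th1} is the case $m(r)=\mu r^{2\alpha}$. For $m(r)=r/\log^q(r+e^q)$ with $q\geq0$, the critical mass is finite if and only if $q>1$. An integral condition of the same kind separates regularity from blow-up for the slightly supercritical Burgers equation \cite{DKSV}.

Our last result shows that the two models, which satisfy the same theorem in the range \eqref{Yerange}, differ in the supercritical range.

\begin{thm}\label{Th3}
Assume \eqref{mass} and let $s\geq3$ be an integer. For every $M\in\mathbb R$ there is a nonempty open set of data in $X^s_M$ for which the SQG equation
$$\partial_t\theta+(u\cdot\nabla)\theta+\cL\theta=0,\qquad u=\nabla^\perp(-\Delta)^{-1/2}\theta,$$
has a global solution with $\sup_{t\geq0}\|\theta(t)\|_{H^s}<\infty$.
\end{thm}

Section \ref{sec2} contains the trilinear estimates and the backward solvability lemma. Theorems \ref{Th1} and \ref{Th2} are proved in Section \ref{sec3}, and Theorem \ref{Th3} in Section \ref{sec4}. Appendix \ref{appA} records the local theory and proves Corollary \ref{Cor}.

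\section{Preliminaries}\label{sec2}

We assume \eqref{mass} from now on. Integrals without limits are over $\T^2$, and $\|\cdot\|$ is the $L^2(\T^2)$ norm. We write
$$\bar f(x_2)=\frac1{2\pi}\int_\T f\,dx_1,\qquad\widetilde f=f-\bar f.$$
Darcy's law reads $u=u[\theta]$, where
$$u[f]=\nabla^\perp\partial_1(-\Delta)^{-1}f .$$
Thus $u[f]=u[\widetilde f]$, $\overline{u[f]}=0$ and $|\widehat{u[f]}|\leq|\widehat f|$. If $f$ is odd in $x_2$, then $u_2[f]$ vanishes on $x_2=0,\pi$. This gives the conservation of mass.

We fix exponents
$$1-\alpha<\gamma<\sigma<1,\qquad 1-\gamma<\kappa<\alpha .$$

\begin{lemma}\label{Ltri}
For trigonometric polynomials $f,h$ and $g\in C^\gamma$,
\begin{equation}\label{tri1}
\Big|\int g\,\nabla^\perp f\cdot\nabla h\Big|\leq C\|g\|_{C^\gamma}\|f\|_{H^\kappa}\|\nabla h\|.
\end{equation}
For $g\in C^1$ and $f,h\in H^1$,
\begin{equation}\label{tri2}
\Big|\int\partial_1g\,f\,h\Big|\leq C\|g\|_{C^\gamma}\big(\|\Lambda_{x_1}^\kappa f\|\,\|h\|+\|f\|\,\|\Lambda_{x_1}^\kappa h\|\big).
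\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_j$ be the Littlewood--Paley blocks \cite{BCD}, and let
$$I_{jl}=\int\Delta_jg\,\nabla^\perp\Delta_lf\cdot\nabla h=-\int\Delta_lf\,\nabla^\perp\Delta_jg\cdot\nabla h .$$
Using the first expression for $j\geq l$ and the second for $j<l$, we get
$$\sum_j|I_{jl}|\leq C\Big(\sum_{j\geq l}2^{l-j\gamma}+\sum_{j<l}2^{j(1-\gamma)}\Big)\|g\|_{C^\gamma}\|\Delta_lf\|\,\|\nabla h\|.$$
The bracket is at most $C2^{l(1-\gamma)}$. Since $\kappa>1-\gamma$, summation in $l$ gives \eqref{tri1}.

For \eqref{tri2} we may assume that $f,h$ are trigonometric polynomials. Write $\widetilde g=\sum_{j\geq0}P_jg$, where $P_j$ is a Littlewood--Paley block in $x_1$ alone, supported in $2^{j-1}\leq|k_1|\leq2^{j+1}$. Then $\|\partial_1P_jg\|_{L^\infty}\leq C2^{j(1-\gamma)}\|g\|_{C^\gamma}$. Let $f_j,h_j$ be the parts of $f,h$ with $|k_1|\geq2^{j-2}$. The product $(f-f_j)(h-h_j)$ is orthogonal to $\partial_1P_jg$. Hence
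$$\Big|\int\partial_1P_jg\,f\,h\Big|\leq C2^{j(1-\gamma)}\|g\|_{C^\gamma}\big(\|f_j\|\,\|h\|+\|f\|\,\|h_j\|\big).$$
Now use $\|f_j\|\leq C2^{-j\kappa}\|\Lambda_{x_1}^\kappa f\|$, the same bound for $h_j$, and sum in $j$.
\end{proof}

We shall measure a perturbation $w$ through $\varphi=(-\Delta)^{-1}w$. Let $H=X^1$, and set
$$(\varphi,\chi)_H=\int\nabla\varphi\cdot\nabla\chi,\qquad D(\varphi,\chi)=\int\cL^{1/2}\nabla\varphi\cdot\cL^{1/2}\nabla\chi,\qquad D(\varphi)=D(\varphi,\varphi).$$
Let $V\subset H$ be the space with norm $\|\varphi\|_V^2=\|\varphi\|_H^2+D(\varphi)$. Trigonometric polynomials are dense in $V$, and by \eqref{mass},
\begin{equation}\label{coerc}
\|\widetilde\varphi\|_H^2+\|\Lambda_{x_1}^\kappa\nabla\varphi\|^2\leq CD(\varphi).
\end{equation}
Finally, define
$$b_g(\varphi,\chi)=\int g\,\nabla^\perp\partial_1\varphi\cdot\nabla\chi,\qquad q_g=b_g-D .$$

\begin{lemma}\label{Lform}
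For $g\in C^\gamma$, the form $b_g$ extends to $V\times H$. If $N\geq1$ and $\widehat\varphi(k)=0$ for $|k|<N$, then
\begin{equation}\label{bg}
|b_g(\varphi,\chi)|\leq CN^{\kappa-\alpha}\|g\|_{C^\gamma}D(\varphi)^{1/2}\|\chi\|_H .
\end{equation}
The case $N=1$ covers all $\varphi\in V$. If $\Theta\in C^\sigma$ is a profile, then $b_\Theta$ is symmetric on $V$, depends only on $\widetilde\varphi$ and $\widetilde\chi$, and satisfies
\begin{equation}\label{bTheta}
|b_\Theta(\varphi,\varphi)|\leq C\|\Theta\|_{C^\gamma}D(\varphi).
\end{equation}
A smooth profile $\Theta$ is stable if and only if $q_\Theta(\varphi,\varphi)\leq0$ for all $\varphi\in V$.
\end{lemma}

\begin{proof}
Apply \eqref{tri1} with $f=\partial_1\varphi$, and note that
$$|k_1||k|^\kappa\leq|k|^{\kappa-\alpha}|k_1|^\alpha|k|\leq CN^{\kappa-\alpha}m(|k_1|)^{1/2}|k|\qquad\text{for }|k|\geq N.$$
This proves \eqref{bg}. For a smooth profile, integration by parts in $x_1$ and then in $x_2$ gives
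\begin{equation}\label{bsym}
b_\Theta(\varphi,\chi)=-\int\Theta\,\partial_2(\partial_1\varphi\,\partial_1\chi)=\int\Theta'\,\partial_1\varphi\,\partial_1\chi .
\end{equation}
Every $C^\sigma$ profile is a $C^\gamma$ limit of smooth profiles. So the symmetry and the dependence on $\widetilde\varphi,\widetilde\chi$ follow from \eqref{bsym}, and \eqref{bTheta} follows from \eqref{bg} and \eqref{coerc}. For $\varphi=\sum_k\psi_k(x_2)e^{ikx_1}$ we have $\psi_k\in H^1_0(0,\pi)$ and
$$q_\Theta(\varphi,\varphi)=4\pi\sum_{k\neq0}\int_0^\pi\Big(k^2\Theta'|\psi_k|^2-m(|k|)\big(|\psi_k'|^2+k^2|\psi_k|^2\big)\Big)dx_2,$$
which proves the last assertion.
\end{proof}

Let $S(t)$ be the solution map of \eqref{gIPM}. The next lemma says that a prescribed perturbation at a later time can be produced from the data. Its proof uses the analytic energy method of Levermore and Oliver \cite{LO}.

\begin{lemma}\label{Lback}
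Assume that $m(r)=o(r)$ as $r\to\infty$. Let $\theta_0,h\in X^\infty$ be trigonometric polynomials with $\bar h=0$, and let $0<t_1<T^*(\theta_0)$. Then there is $z_0\in X_0^\infty$ such that, for all small $\varepsilon>0$,
\begin{equation}\label{lin}
\|S(t_1)(\theta_0+\varepsilon z_0)-S(t_1)\theta_0-\varepsilon h\|\leq C\varepsilon^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: weighted estimates.} Let $\jb k=(1+|k|^2)^{1/2}$ and $a(k)=e^{\rho\jb k}$, where $0<\rho\leq1$. Put
$$\|f\|_{\rho,r}^2=\sum_k\jb k^{2r}a(k)^2|\widehat f(k)|^2,$$
with inner product $(\cdot,\cdot)_{\rho,r}$. We claim that, with $C$ independent of $\rho$,
\begin{align}
\|u[g]\cdot\nabla f\|_{\rho,0}&\leq C\|f\|_{\rho,4}\|g\|_{\rho,0},\label{an1}\\
|(u[f]\cdot\nabla g,g)_{\rho,0}|&\leq C\rho\|f\|_{\rho,4}\|g\|_{\rho,1/2}^2,\label{an2}\\
|(u[f]\cdot\nabla f,f)_{\rho,4}|&\leq C\|f\|_{H^4}\|f\|_{\rho,4}^2+C\rho\|f\|_{\rho,4}\|f\|_{\rho,9/2}^2.\label{an3}
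\end{align}
For $k=j+l$ we have
$$a(k)\leq a(j)a(l),\qquad|a(k)-a(l)|\leq\rho\jb j\,a(j)a(l),\qquad\jb l\leq2\big(\jb j\jb k\jb l\big)^{1/2}.$$
We also have $\sum_j\jb j^2a(j)|\widehat f(j)|\leq C\|f\|_{\rho,4}$. Young's convolution inequality now gives \eqref{an1}. Since $u[f]$ is divergence free, for every even real weight $A$,
$$\Big|\sum_kA(k)^2\,\widehat{u[f]\cdot\nabla g}(k)\,\overline{\widehat g(k)}\Big|\leq\sum_{k=j+l}|A(k)-A(l)|\,|l|\,|\widehat f(j)||\widehat g(l)|\,A(k)|\widehat g(k)|.$$
The choice $A=a$ gives \eqref{an2}. For $A(k)=\jb k^4a(k)$,
$$|A(k)-A(l)|\,|l|\leq C\Big(\jb j^4\jb l+\jb j\jb l^4+\rho\jb j^{3/2}\jb l^{9/2}\jb k^{1/2}\Big)a(j)a(l).$$
The last term contributes $C\rho\|f\|_{\rho,4}\|f\|_{\rho,9/2}^2$. The first two contribute
$$C\|f\|_{\rho,4}^2\sum_j\jb j\,a(j)|\widehat f(j)|\leq C\|f\|_{\rho,4}^2\big(\|f\|_{H^4}+\rho\|f\|_{\rho,4}\big),$$
because $a(j)\leq1+\rho\jb j\,a(j)$. This proves \eqref{an3}.

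\emph{Step 2: the solution is analytic.} The solution $\theta(t)=S(t)\theta_0$ is smooth on $[0,t_1]$. Let $J_N$ be the projection onto $|k|\leq N$. For large $N$, let $\theta^N=J_N\theta^N$ solve
$$\partial_t\theta^N+J_N(u[\theta^N]\cdot\nabla\theta^N)+\cL\theta^N=0,\qquad\theta^N(0)=\theta_0 .$$
The difference $e=\theta^N-J_N\theta$ satisfies
$$\partial_te+\cL e+J_N\big(u[\theta^N]\cdot\nabla e+u[e]\cdot\nabla J_N\theta\big)=J_N\big(u[\theta]\cdot\nabla\theta-u[J_N\theta]\cdot\nabla J_N\theta\big).$$
The right side is $O(N^{-4})$ in $L^2$, so $\|e\|\leq CN^{-4}$ on $[0,t_1]$. Hence $\theta^N\to\theta$ in $L^2$, and $\|\theta^N\|_{H^4}\leq B_0$ uniformly in $N$.

Take $\rho(t)=e^{-Bt}$ and $Y(t)=\|\theta^N(t)\|_{\rho(t),4}$. By \eqref{an3},
$$\frac12\frac d{dt}Y^2\leq\rho\,(CY-B)\|\theta^N\|_{\rho,9/2}^2+CB_0Y^2 .$$
Set $Y_*=\|\theta_0\|_{1,4}\,e^{CB_0t_1}$ and $B=CY_*+1$. A continuity argument gives $Y\leq Y_*$ on $[0,t_1]$. Letting $N\to\infty$, we obtain $\|\theta(t)\|_{\rho_0,4}\leq Y_*$ on $[0,t_1]$, where $\rho_0=e^{-Bt_1}$.

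\emph{Step 3: the backward problem.} We solve
\begin{equation}\label{zeq}
\partial_tz+u[\theta]\cdot\nabla z+u[z]\cdot\nabla\theta+\cL z=0\quad\text{on }[0,t_1],\qquad z(t_1)=h .
\end{equation}
Let $z^N$ solve the linear system of ordinary differential equations obtained by projecting \eqref{zeq} with $J_N$. Now take $\rho(t)=\rho_0e^{-B'(t_1-t)}$. By \eqref{an1} and \eqref{an2},
$$-\frac12\frac d{dt}\|z^N\|_{\rho,0}^2\leq\rho\,(CY_*-B')\|z^N\|_{\rho,1/2}^2+CY_*\|z^N\|_{\rho,0}^2+(\cL z^N,z^N)_{\rho,0}.$$
Choose $B'=CY_*+1$. Since $m(r)=o(r)$, we have $m(|k_1|)\leq\rho(0)\jb k+C'$, so the first term absorbs the last one up to $C'\|z^N\|_{\rho,0}^2$. Thus $\|z^N\|_{\rho(0),0}$ is bounded on $[0,t_1]$, uniformly in $N$. A subsequence converges to a smooth solution $z$ of \eqref{zeq}, which is odd in $x_2$. Equation \eqref{zeq} conserves mass, so $z_0=z(0)$ belongs to $X_0^\infty$.

\emph{Step 4: the remainder.} For small $\varepsilon$, the solution $\theta^\varepsilon=S(t)(\theta_0+\varepsilon z_0)$ exists on $[0,t_1]$ by Proposition \ref{Ploc}. The function $r=\theta^\varepsilon-\theta-\varepsilon z$ vanishes at $t=0$ and satisfies
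$$\partial_tr+u[\theta^\varepsilon]\cdot\nabla r+\cL r=-u[r]\cdot\nabla(\theta+\varepsilon z)-\varepsilon^2u[z]\cdot\nabla z .$$
The $L^2$ estimate gives $\|r(t_1)\|\leq C\varepsilon^2$, which is \eqref{lin}.
\end{proof}

\section{The proof of Theorems \ref{Th1} and \ref{Th2}}\label{sec3}

We first determine how much mass a stable profile can hold.

\begin{Pros}\label{Pmass}
The number $M_*$ in \eqref{Mstar} has the following properties.
\begin{itemize}
\item[(a)] $\frac14I_m\leq M_*\leq C_0I_m$.
\item[(b)] If $|M|<M_*$, there are $\tau\in[0,1)$ and a smooth profile $\Theta$ of mass $M$ such that $b_\Theta(\varphi,\varphi)\leq\tau D(\varphi)$ on $V$.
\item[(c)] If $\Theta\in C^\sigma$ is a profile with $|\mathcal M(\Theta)|>M_*$, then $q_\Theta(\varphi,\varphi)>0$ for some $\varphi\in V$.
\end{itemize}
\end{Pros}

\begin{proof}
In this proof we write $x$ for $x_2$.

(a) Let $\zeta(y)=\cos(\pi y/2)$ for $|y|\leq1$, and $\zeta(y)=0$ otherwise. For $j\in\mathbb Z$ define
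$$\psi_j(x)=\sqrt{\pi-x}\ \zeta\Big(\log_2\frac x{\pi-x}-j\Big),\qquad0<x<\pi .$$
Then $\psi_j\in H_0^1(0,\pi)$ and $\sum_j\psi_j^2=\pi-x$. On the support of $\psi_j$, the quantity $\min\{x,\pi-x\}$ is comparable to $2^{-|j|}$. This support therefore has length at most $C2^{-|j|}$, and $|\psi_j|\leq C$, $|\psi_j'|\leq C2^{|j|}$. If $\Theta$ is stable, then \eqref{stable} with $k=2^{|j|}$ gives
$$\int_0^\pi\Theta'\psi_j^2\,dx\leq C2^{-|j|}m(2^{|j|}).$$
We sum in $j$. Since $\Theta(0)=0$ and $m$ is nondecreasing,
$$\int_0^\pi\Theta\,dx=\int_0^\pi\Theta'(x)(\pi-x)\,dx\leq C\sum_{j\geq0}2^{-j}m(2^j)\leq C_0I_m .$$

For the lower bound, take $g\in C_c^\infty(0,1)$ with $0\leq g(x)\leq m(1/x)$, and $g_1\in C_c^\infty(2,3)$ with $g_1\geq0$ and the same integral as $g$. Let $\Theta$ be the smooth profile equal to $\frac14\int_0^x(g-g_1)$ on $[0,\pi]$. By \eqref{mass}, $g(x)\leq m(k)\max\{1,(kx)^{-2}\}$ for every $k\geq1$. Hardy's inequality then gives
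$$k^2\int_0^\pi\Theta'\psi^2\,dx\leq\frac{m(k)}4\int_0^\pi\Big(k^2\psi^2+\frac{\psi^2}{x^2}\Big)dx\leq m(k)\int_0^\pi\big(k^2\psi^2+\psi'^2\big)dx .$$
So $\Theta$ is stable. It is nonnegative on $[0,\pi]$ and equals $\frac14\int_0^1g$ on $[1,2]$, whence $M_*\geq\frac14\int_0^1g$. The supremum of $\int_0^1g$ over all such $g$ is $\int_0^1m(1/x)\,dx=I_m$.

(b) The map $\Theta\mapsto\Theta(\cdot+\pi)$ preserves stability and reverses the sign of the mass. Hence there is a smooth stable profile $\Theta_1$ with $\mathcal M(\Theta_1)\neq0$ and $\tau=M/\mathcal M(\Theta_1)\in[0,1)$. Take $\Theta=\tau\Theta_1$ and use Lemma \ref{Lform}.

(c) Suppose that $q_\Theta(\varphi,\varphi)\leq0$ on $V$, and let smooth profiles $\Theta_n$ converge to $\Theta$ in $C^\gamma$. By \eqref{bTheta}, $b_{\Theta_n}(\varphi,\varphi)\leq(1+\varepsilon_n)D(\varphi)$ with $0\leq\varepsilon_n\to0$. So $\Theta_n/(1+\varepsilon_n)$ is stable, and $|\mathcal M(\Theta_n)|\leq(1+\varepsilon_n)M_*$. In the limit this contradicts the hypothesis.
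\end{proof}

Next we show that strictly stable profiles are nonlinearly stable.

\begin{Pros}\label{Pstab}
Let $\Theta$ be as in Proposition \ref{Pmass}(b), and let $2<s<\infty$. If $\theta_0\in X^s$ and $\|\theta_0-\Theta\|_{H^s}$ is small enough, then the solution is global and
$$\|\theta(t)-\Theta\|_{H^s}\leq C\|\theta_0-\Theta\|_{H^s}\qquad\text{for all }t\geq0 .$$
\end{Pros}

\begin{proof}
Let $z=\theta-\Theta$ and $\varphi=(-\Delta)^{-1}\widetilde z$. Then $u=u[\widetilde z]$, $u_2=\partial_1^2\varphi$, and
$$\partial_tz+\cL z+u_2\Theta'+u\cdot\nabla z=0 .$$
Testing with $\varphi$, and using \eqref{bsym} and \eqref{coerc}, we find
\begin{equation}\label{low}
\frac12\frac d{dt}\|\varphi\|_H^2=q_\Theta(\varphi,\varphi)-\int(u\cdot\nabla z)\varphi\leq-c\|\varphi\|_H^2+C\|z\|_{H^s}\|\widetilde z\|_{H^s}^2 .
\end{equation}
Let $J^s=(1-\Delta)^{s/2}$. By the Kato--Ponce inequality \cite{KP},
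$$\Big|\int[J^s,u\cdot\nabla]f\ J^sg\Big|\leq C\|u\|_{H^s}\|f\|_{H^s}\|g\|_{H^s}.$$
The left side vanishes for $f=g=\bar z$, because $\bar u=0$. Also, $u_2\Theta'$ has zero horizontal mean. Therefore
$$\frac12\frac d{dt}\|z\|_{H^s}^2+\|\cL^{1/2}\widetilde z\|_{H^s}^2\leq C\|u_2\|_{H^s}\|\widetilde z\|_{H^s}+C\|z\|_{H^s}\|\widetilde z\|_{H^s}^2 .$$
For $k_1\neq0$, the quantity $k_1^2|k|^{-2}m(|k_1|)^{-1/2}$ tends to zero as $|k|\to\infty$. So for every $\varepsilon>0$,
$$\|u_2\|_{H^s}\leq\varepsilon\|\cL^{1/2}\widetilde z\|_{H^s}+C_\varepsilon\|\varphi\|_H .$$
Since $m(1)\|\widetilde z\|_{H^s}^2\leq\|\cL^{1/2}\widetilde z\|_{H^s}^2$, we conclude that
$$\frac12\frac d{dt}\|z\|_{H^s}^2\leq-c\|\widetilde z\|_{H^s}^2+C\|\varphi\|_H^2+C\|z\|_{H^s}\|\widetilde z\|_{H^s}^2 .$$
Adding a large multiple of \eqref{low}, we obtain
$$\frac d{dt}\Big(\|z\|_{H^s}^2+K\|\varphi\|_H^2\Big)\leq-\big(c-C\|z\|_{H^s}\big)\|\widetilde z\|_{H^s}^2 .$$
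The functional on the left is equivalent to $\|z\|_{H^s}^2$, and a continuity argument finishes the proof.
\end{proof}

We turn to large mass. Fix $M$ and $2<s\leq\infty$. For $K>0$ let
$$G_K=\Big\{\theta_0\in X_M^s:\ T^*=\infty,\ \ \sup_{t\geq0}\|\theta(t)\|_{C^\sigma}\leq K\Big\}.$$

\begin{Pros}\label{Plim}
If $\theta_0\in G_K$, then $\theta(t)$ converges uniformly, as $t\to\infty$, to a profile $\Theta_\infty[\theta_0]$ of mass $M$ with $C^\sigma$ norm at most $K$.

Moreover, let $\Theta$ be a profile with $\|\Theta\|_{C^\sigma}\leq K$, and let $\eta>0$. There is $\delta>0$ such that, for all $\theta_0\in G_K$ and $t_1\geq0$, the conditions
$$\|\Theta_\infty[\theta_0]\|\geq\|\Theta\|,\qquad\|\theta(t_1)-\Theta\|<\delta$$
imply that $\|\theta(t)-\Theta\|_{C^\gamma}\leq\eta$ for all $t\geq t_1$.
\end{Pros}

\begin{proof}
We have
$$\frac d{dt}\|\theta\|^2=-2\|\cL^{1/2}\theta\|^2\leq-2m(1)\|\widetilde\theta\|^2,\qquad\partial_t\bar\theta=-\partial_2\overline{u_2\widetilde\theta}.$$
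Since $L^1(\T)\subset H^{-1}(\T)$, it follows that for $t\geq t_1$,
\begin{equation}\label{drift}
\|\bar\theta(t)-\bar\theta(t_1)\|_{H^{-2}}\leq C\int_{t_1}^t\|\widetilde\theta\|^2\,dt'\leq C\big(\|\theta(t_1)\|^2-\|\theta(t)\|^2\big).
\end{equation}
On a ball of $C^\sigma$, smallness in $H^{-2}$ implies smallness in $C^\gamma$, by compactness. Thus $\bar\theta(t)$ converges in $C^\gamma$ to a profile of mass $M$. Then $\|\widetilde\theta\|^2=\|\theta\|^2-\|\bar\theta\|^2$ has a limit, which is zero because this function is integrable in time. This proves the first assertion.

Under the conditions of the second assertion, with $\delta\leq1$,
$$\|\Theta\|^2\leq\|\theta(t)\|^2\leq\|\theta(t_1)\|^2\leq\|\Theta\|^2+C\delta\qquad(t\geq t_1).$$
By \eqref{drift}, $\|\bar\theta(t)-\Theta\|_{H^{-2}}\leq C\delta$. Hence $\|\bar\theta(t)-\Theta\|$ tends to zero with $\delta$, uniformly in $t\geq t_1$ and in $\theta_0$. So does
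$$\|\theta(t)-\Theta\|^2=\|\theta(t)\|^2-\|\Theta\|^2-2\int\big(\bar\theta(t)-\Theta\big)\Theta ,$$
and therefore so does $\|\theta(t)-\Theta\|_{C^\gamma}$.
\end{proof}

The key proposition provides an expanding cone for the difference of two solutions. It only requires the solutions to be close to the profile in a H\"older norm.

\begin{Pros}\label{Pcone}
Let $\Theta\in C^\sigma$ be a profile with $|\mathcal M(\Theta)|>M_*$. There are $\eta,\lambda_0>0$ and trigonometric polynomials $\chi_1,\dots,\chi_d\in H$ with $\bar\chi_i=0$, such that the quadratic form
$$\cQ(\varphi)=2\sum_{i=1}^d(\varphi,\chi_i)_H^2-\|\varphi\|_H^2$$
satisfies $\cQ(\chi_1)>0$ and has the following property. If $\theta^{(1)},\theta^{(2)}$ are solutions of \eqref{gIPM} in $X^s$ with $\|\theta^{(j)}(t)-\Theta\|_{C^\gamma}\leq\eta$ on a time interval, then on that interval $\varphi=(-\Delta)^{-1}(\theta^{(1)}-\theta^{(2)})$ satisfies
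\begin{equation}\label{cone}
\frac d{dt}\cQ(\varphi)\geq2\lambda_0\cQ(\varphi).
\end{equation}
\end{Pros}

\begin{proof}
\emph{Step 1: a spectral gap.} Write $q=q_\Theta$. By Lemma \ref{Lform}, $q$ is symmetric and bounded on $V$, and
\begin{equation}\label{garding}
-q(\varphi,\varphi)\geq\tfrac12\|\varphi\|_V^2-C\|\varphi\|_H^2 .
\end{equation}
Hence $q$ is the form of a self-adjoint operator on $H$ that is bounded above. The top $\lambda$ of its spectrum is positive, by Proposition \ref{Pmass}(c). If $\widehat\varphi(k)=0$ for $|k|<N$, then \eqref{bg} gives
$$q(\varphi,\varphi)\leq CN^{\kappa-\alpha}\|\varphi\|_V^2-D(\varphi)\leq\tfrac\lambda2\|\varphi\|_H^2$$
for large $N$. These $\varphi$ form a subspace of finite codimension. By the min-max principle \cite[Section XIII.1]{RS}, the spectrum in $(\lambda/2,\infty)$ consists of finitely many eigenvalues of finite multiplicity.

Let $e_1,\dots,e_d\in V$ be an $H$-orthonormal basis of the eigenspace $E$ of $\lambda$. There is $\lambda'\in[0,\lambda)$ such that
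$$q(\varphi,e_i)=\lambda(\varphi,e_i)_H\ \text{ for }\varphi\in V,\qquad q(\varphi,\varphi)\leq\lambda'\|\varphi\|_H^2\ \text{ for }\varphi\in V\cap E^\perp .$$
Taking $\varphi=\bar e_i$ in the first identity shows that $\bar e_i=0$.

\emph{Step 2: a coercive form.} Put $\lambda_0=(\lambda+\lambda')/2$. For $\chi_1,\dots,\chi_d\in V$, define
$$\mathcal E(\varphi)=2\sum_{i=1}^d(\varphi,\chi_i)_H\,q(\varphi,\chi_i)-q(\varphi,\varphi)-\lambda_0\cQ(\varphi).$$
First take $\chi_i=e_i$, and split $\varphi=\varphi_++\varphi_-$ with $\varphi_+\in E$ and $\varphi_-\in E^\perp$. Then
$$\mathcal E(\varphi)=(\lambda-\lambda_0)\|\varphi_+\|_H^2+\lambda_0\|\varphi_-\|_H^2-q(\varphi_-,\varphi_-)\geq\frac{\lambda-\lambda'}2\|\varphi\|_H^2 .$$
By \eqref{garding} we also have $\mathcal E(\varphi)\geq\frac12\|\varphi\|_V^2-C\|\varphi\|_H^2$. A convex combination of these two bounds gives $\mathcal E(\varphi)\geq2c\|\varphi\|_V^2$ for some $c>0$. In addition, $\cQ(e_1)=1$.

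As a bounded quadratic form on $V$, $\mathcal E$ depends continuously on $\chi_1,\dots,\chi_d\in V$. We may therefore take for $\chi_i$ a Fourier truncation of $e_i$, so that $\bar\chi_i=0$, $\cQ(\chi_1)>0$ and
\begin{equation}\label{Ecoerc}
\mathcal E(\varphi)\geq c\|\varphi\|_V^2\qquad(\varphi\in V).
\end{equation}
From now on the constants may depend on these $\chi_i$, but not on $\eta$.

\emph{Step 3: the nonlinear terms.} The difference $w=\theta^{(1)}-\theta^{(2)}=-\Delta\varphi$ satisfies
$$\partial_tw+\cL w+\nabla\cdot\big(u^{(1)}w\big)+\nabla\cdot\big(\theta^{(2)}\nabla^\perp\partial_1\varphi\big)=0,\qquad u^{(1)}=u[\theta^{(1)}].$$
Testing with $\chi\in\{\varphi,\chi_1,\dots,\chi_d\}$ and integrating by parts, we get
$$(\partial_t\varphi,\chi)_H=q(\varphi,\chi)+R(\chi),$$
where
$$R(\chi)=b_{\theta^{(2)}-\Theta}(\varphi,\chi)+\sum_{j,l}\int\partial_ju^{(1)}_l\,\partial_j\varphi\,\partial_l\chi+\int\nabla\varphi\cdot(u^{(1)}\cdot\nabla)\nabla\chi .$$
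By \eqref{bg}, the first term is bounded by $C\eta\|\varphi\|_V\|\chi\|_V$. For the second, write
$$\partial_ju^{(1)}=\partial_1g^{j},\qquad g^{j}=\partial_j\nabla^\perp(-\Delta)^{-1}\widetilde\theta^{(1)} .$$
Since $\|\widetilde\theta^{(1)}\|_{C^\gamma}\leq2\eta$, the Schauder estimate gives $\|g^j\|_{C^\gamma}+\|u^{(1)}\|_{L^\infty}\leq C\eta$. By \eqref{tri2} and \eqref{coerc}, the second term is also bounded by $C\eta\|\varphi\|_V\|\chi\|_V$. The third term vanishes for $\chi=\varphi$, and is at most $C\eta\|\varphi\|_H$ for $\chi=\chi_i$. Thus
$$|R(\varphi)|\leq C\eta\|\varphi\|_V^2,\qquad|R(\chi_i)|\leq C\eta\|\varphi\|_V .$$
Together with \eqref{Ecoerc}, this yields
\begin{align*}
\frac12\frac d{dt}\cQ(\varphi)&=\lambda_0\cQ(\varphi)+\mathcal E(\varphi)+2\sum_{i=1}^d(\varphi,\chi_i)_HR(\chi_i)-R(\varphi)\\
&\geq\lambda_0\cQ(\varphi)+(c-C\eta)\|\varphi\|_V^2 .
\end{align*}
Choosing $\eta\leq c/C$ gives \eqref{cone}.
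\end{proof}

\begin{proof}[Proof of Theorems \ref{Th1} and \ref{Th2}]
It suffices to prove Theorem \ref{Th2}. The bounds on $M_*$ are Proposition \ref{Pmass}(a), and part (i) follows from Propositions \ref{Pmass}(b) and \ref{Pstab}.

Let $|M|>M_*$. Then $I_m<\infty$, and so
$$\frac{m(r)}r\leq\int_r^\infty\frac{m(y)}{y^2}\,dy\to0\qquad\text{as }r\to\infty.$$
Hence Lemma \ref{Lback} applies. We claim that $G_K$ is nowhere dense in $X^s_M$. Suppose, to the contrary, that $G_K\cap U$ is dense in a nonempty open set $U\subset X_M^s$.

Choose $\theta_0^n\in G_K\cap U$ such that $\|\Theta_\infty[\theta_0^n]\|$ tends to its infimum over $G_K\cap U$. Along a subsequence, $\Theta_\infty[\theta_0^n]$ converges uniformly to a profile $\Theta$ of mass $M$ with $\|\Theta\|_{C^\sigma}\leq K$. By construction,
\begin{equation}\label{minimal}
\|\Theta_\infty[\theta_0]\|\geq\|\Theta\|\qquad\text{for all }\theta_0\in G_K\cap U .
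\end{equation}
Let $\eta,\lambda_0,\chi_i,\cQ$ be given by Proposition \ref{Pcone} for this $\Theta$, and let $\delta$ be given by Proposition \ref{Plim}. Taking first $n$ and then $t_1$ large, we have $\|S(t_1)\theta_0^n-\Theta\|<\delta$. So the set
$$W=\big\{\theta_0\in U:\ T^*(\theta_0)>t_1,\ \ \|S(t_1)\theta_0-\Theta\|<\delta\big\}$$
is nonempty. By Proposition \ref{Ploc} it is open, and $S(t_1):W\to L^2$ is continuous.

Trigonometric polynomials are dense in $X_M^s$: one truncates the Fourier series and corrects the mass by a multiple of $\sin x_2$. So $W$ contains a trigonometric polynomial $\theta_0$. Apply Lemma \ref{Lback} with $h=-\Delta\chi_1$. For small $\varepsilon>0$ we have $\theta_0+\varepsilon z_0\in W$ and
$$\cQ\Big((-\Delta)^{-1}\big(S(t_1)(\theta_0+\varepsilon z_0)-S(t_1)\theta_0\big)\Big)=\varepsilon^2\cQ(\chi_1)+O(\varepsilon^3)>0 .$$
Fix such an $\varepsilon$. The strict inequality persists under small changes of the two data, and $G_K\cap W$ is dense in $W$. Hence there are $\theta_0^{(1)},\theta_0^{(2)}\in G_K\cap W$ for which
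$$\varphi(t)=(-\Delta)^{-1}\big(S(t)\theta_0^{(1)}-S(t)\theta_0^{(2)}\big)$$
satisfies $\cQ(\varphi(t_1))>0$.

By \eqref{minimal} and Proposition \ref{Plim}, both solutions stay within $\eta$ of $\Theta$ in $C^\gamma$ for all $t\geq t_1$. Then \eqref{cone} gives
$$\cQ(\varphi(t))\geq e^{2\lambda_0(t-t_1)}\cQ(\varphi(t_1))\to\infty .$$
But $\cQ(\varphi(t))$ is bounded, because both solutions are bounded in $L^2$. This contradiction proves the claim.

Finally, let $K$ run through the positive integers, and let $\sigma$ run through a sequence decreasing to $1-\alpha$. The union of the corresponding sets $G_K$ is meagre. It contains every datum whose solution is global and bounded in $C^\sigma$ for some $\sigma\in(1-\alpha,1)$. Since $X^s_M$ is a complete metric space, Baire's theorem gives the alternative in (ii) on a dense $G_\delta$ set. If $T^*<\infty$, the gradient is unbounded by Proposition \ref{Ploc}. Otherwise it is unbounded because $\|\theta\|_{C^\sigma}\leq C\|\nabla\theta\|_{L^\infty}$ for odd $\theta$.
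\end{proof}

\section{The proof of Theorem \ref{Th3}}\label{sec4}

We show that $\Theta=A\sin x_2$, which has mass $2A$, is stable in $X^s$ for every $A\in\mathbb R$. We use the classical Arnold-type energy for the lowest mode. Let $\Lambda=(-\Delta)^{1/2}$ and $B=1-\Lambda^{-1}$. The perturbation $z=\theta-\Theta$ solves
$$\partial_tz+\cL z=A\cos x_2\,\partial_1B\widetilde z-v\cdot\nabla z,\qquad v=\nabla^\perp\Lambda^{-1}z .$$
Define
$$E_0=\int\partial_1^sz\,B\partial_1^sz,\qquad E_j=\|\partial_1^{s-j}\partial_2^jz\|^2\quad(1\leq j\leq s),$$
and let $F_j=\|\partial_1^{s-j}\partial_2^j\widetilde z\|^2$ for $0\leq j\leq s$. Since $z$ is odd in $x_2$, the frequencies of $\widetilde z$ satisfy $|k|\geq\sqrt2$. There the symbol of $B$ is at least $1-2^{-1/2}$, so $E_0$ is comparable to $F_0$.

Consider first the linear term. It does not contribute to $\frac d{dt}E_0$, because $\int\cos x_2\,\partial_1f\,f=0$ for $f=B\partial_1^sz$. For $j\geq1$, the top-order part of $A\cos x_2\,\partial_1\widetilde z$ drops out of $\frac d{dt}E_j$ for the same reason. The remaining linear terms involve $\partial_1^{s-j+1}\partial_2^i\widetilde z$ with $i<j$, and $\partial_1^{s-j+1}\partial_2^i\Lambda^{-1}\widetilde z$ with $i\leq j$. They contribute at most $CF_j^{1/2}\sum_{i<j}F_i^{1/2}$.

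After the usual cancellation, the contribution of $v\cdot\nabla z$ to each $\frac d{dt}E_j$ is a bounded trilinear form on $H^s$, evaluated at $(z,z,z)$. This form vanishes when at least two of its arguments are independent of $x_1$. It is therefore bounded by $C\|z\|_{H^s}\|\widetilde z\|_{H^s}^2$. Since $m(|k_1|)\geq m(1)$ for $k_1\neq0$, we obtain
$$\frac d{dt}E_j\leq-cF_j+C\sum_{i<j}F_i+C\|z\|_{H^s}\|\widetilde z\|_{H^s}^2,\qquad0\leq j\leq s .$$
For a small fixed $\varepsilon>0$, the functional $E=\sum_{j=0}^s\varepsilon^jE_j$ is equivalent to $\|z\|_{H^s}^2$ and satisfies
$$\frac d{dt}E\leq-\big(c'-C\|z\|_{H^s}\big)\|\widetilde z\|_{H^s}^2$$
with $c'>0$. So $z$ stays small in $H^s$ for all time if it is small initially. Taking $A=M/2$ completes the proof. \qed

\appendix
\section{Local well-posedness and the proof of Corollary \ref{Cor}}\label{appA}

The following standard facts hold for \eqref{gIPM} and for the corresponding SQG equation, with or without the additional term $\nu\Lambda_{x_2}^{2\beta}\theta$.

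\begin{Pros}\label{Ploc}
Let $2<s<\infty$ and $\theta_0\in X^s$. There is a unique maximal solution $\theta\in C([0,T^*);X^s)$, and it is smooth if $\theta_0$ is smooth. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla\theta\|_{L^\infty}\,dt=\infty$.

Let $\theta$ be the solution with $\nu=0$, and let $t_1<T^*$. If $\theta_0^n\to\theta_0$ in $X^s$ and $0\leq\nu_n\to0$, then for large $n$ the corresponding solutions $\theta^n$ exist on $[0,t_1]$. They converge to $\theta$ in $C([0,t_1];H^{s'})$ for every $s'<s$.
\end{Pros}

\begin{proof}
The dissipation is a nonnegative Fourier multiplier, so the Kato--Ponce inequality gives
\begin{equation}\label{tame}
\frac d{dt}\|\theta\|_{H^r}\leq C_r\big(\|\nabla u\|_{L^\infty}+\|\nabla\theta\|_{L^\infty}\big)\|\theta\|_{H^r},\qquad r>2 .
\end{equation}
Existence, uniqueness and persistence of regularity follow by the Friedrichs method; see \cite[Chapter 3]{MB} and \cite[Appendix B]{Ye1}. Uniqueness preserves the symmetry in $x_2$. The blow-up criterion follows from \eqref{tame} and the inequality
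$$\|\nabla u\|_{L^\infty}\leq C\big(1+\|\nabla\theta\|_{L^\infty}\log(e+\|\theta\|_{H^s})\big).$$

For $w=\theta^n-\theta$ we have
$$\frac d{dt}\|w\|\leq\|\nabla\theta\|_{L^\infty}\|w\|+\nu_n\|\theta\|_{H^2}.$$
So $\|w\|\to0$, uniformly on the part of $[0,t_1]$ where $\theta^n$ exists. Fix $2<s'<s$. As long as $\|w\|_{H^{s'}}\leq1$, \eqref{tame} bounds $\|\theta^n\|_{H^s}$ uniformly in $n$. Interpolation then gives $\|w\|_{H^{s'}}\to0$, and a continuity argument extends this to all of $[0,t_1]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $\theta$ be the solution with $\nu=0$. Given $K>0$, Theorem \ref{Th1}(ii) provides $t_1<T^*$ with $\|\nabla\theta(t_1)\|_{L^\infty}>K$. By Proposition \ref{Ploc}, $T_\nu^*>t_1$ for small $\nu$, and $\theta^\nu(t_1)\to\theta(t_1)$ in $C^1$ as $\nu\to0$. Hence $\|\nabla\theta^\nu(t_1)\|_{L^\infty}>K$ for all small $\nu$.
\end{proof}

\end{document}
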